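\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\inv}{^{-1}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\lev}{lev}

\begin{document}
\title[On the shiftability condition]
{On the shiftability condition\\ for affine Cartan matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
X.~Liu showed that an affine Cartan matrix satisfies the $q$-shiftability
condition exactly in the types $A_n^{(1)}$, $C_n^{(1)}$, $A_{2n}^{(2)}$ and
$D_{n+1}^{(2)}$. We give a short proof based on one observation: in any
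monomial order, the leading exponents of a solution form a matrix which is
skew-symmetrizable off the diagonal. This forces the solution to have level
zero, and then excludes all the other types at once. We also recover the list
of all solutions.
\end{abstract}

\maketitle

\section{Introduction}

Let $U_q(\mathfrak g)$ be a quantum affine algebra, with $q$ not a root of
unity. To construct multiplicity-free weight modules over $U_q(\mathfrak g)$,
Liu \cite{Liu} attached to its Cartan matrix a system of $q$-difference
equations in a Laurent polynomial ring. The solvability of this system is the
\emph{$q$-shiftability condition}. By \cite[Theorem 4.2]{Liu}, it holds
precisely in the types $A_n^{(1)}$, $C_n^{(1)}$, $A_{2n}^{(2)}$ and
$D_{n+1}^{(2)}$, where the solutions lead to the $q$-oscillator
representations (cf.\ \cite{Hay}).

In the classical case, similar equations govern the modules which are free of
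rank one over $U(\mathfrak h)$. Cai, Tan and Zhao \cite{CTZ} determined these
modules for all Kac--Moody algebras. For quantum groups of finite type, the
system was solved in \cite{CGLW}, as reported in \cite{Liu}. Its quadratic
part is the Mazorchuk--Turowska equation for twisted generalized Weyl
algebras, which Hartwig and Rosso \cite{HR1,HR2} solved for additive shifts
of polynomial rings.

The proof in \cite[Appendix A]{Liu} tabulates the possible exponents for each
of five rank-two matrices. It glues these data to exclude $D_4$ and $F_4$ as
subdiagrams, and finds the solutions by substitution. The purpose of this note
is to give a proof which needs neither the rank-two classification nor the
gluing. We look only at leading monomials, and let the monomial order vary. A
skew-symmetry of their exponents shows that every solution is homogeneous of
level zero. One degree comparison then shows that the Dynkin diagram has no
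terminal node attached by a simple edge. Every affine diagram outside the four
families has such a node. For the four families, existence follows from one
telescoping product.

The theorem and the solutions are due to Liu. So are two elementary steps
which we reprove, the normal form \eqref{E1} and the case $a_{ij}=0$ of
Lemma~\ref{level}(i); see \cite[Lemmas A.1 and A.2]{Liu}, where extreme powers
of a single variable are compared. The telescoping product is a multiplicative
form of the products of shifted factors in \cite{HR1,HS}. The contribution of
this note is the level-zero lemma and its use at a terminal node.

Section~\ref{Sec:Pre} collects the facts we need on affine Cartan matrices and
monomial orders. The theorem is stated in Section~\ref{Sec:Shift} and proved
in Section~\ref{Sec:Proof}. Appendix~\ref{App}, on which that proof does not
depend, determines all solutions.

\smallskip
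\textsc{Conventions}. The number $q\in\bbC^\times$ is not a root of unity.
Rational powers of $q$ are defined by a fixed logarithm, so that $q^s=1$ with
$s$ rational implies $s=0$. For a unit $x$ we write $\br{x}=x+x\inv$. Thus
$\br{x}\br{y}=\br{xy}+\br{xy\inv}$.

\section{Preliminaries and notations}\label{Sec:Pre}

\subsection{Affine Cartan matrices}
Let $A=(a_{ij})_{i,j\in I}$, $I=\{0,\dots,n\}$, be an affine Cartan matrix.
The nodes are numbered as in \cite{Kac}, with the order reversed for
$A_{2n}^{(2)}$. Let $a_i$ and $a_i^\vee$ be the labels and the dual labels,
which are positive integers. Put $d_i=a_i^\vee/a_i$ and $q_i=q^{d_i}$. We use
the following facts from \cite[Chapter 4, Tables Aff 1--3, and \S6.1]{Kac}.
\begin{itemize}
\item[(K1)] We have $d_ia_{ij}=d_ja_{ji}$, and $(a_i)_{i\in I}$ spans the
kernel of $A$. In particular, any $n$ columns of $A$ are linearly independent.
\item[(K2)] The affine types other than $A_n^{(1)}$, $C_n^{(1)}$,
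$A_{2n}^{(2)}$, $D_{n+1}^{(2)}$ are
\begin{gather*}
B_n^{(1)}\ (n\ge3),\quad D_n^{(1)}\ (n\ge4),\quad A_{2n-1}^{(2)}\ (n\ge3),\\
E_6^{(1)},\quad E_7^{(1)},\quad E_8^{(1)},\quad F_4^{(1)},\quad G_2^{(1)},
\quad E_6^{(2)},\quad D_4^{(3)}.
\end{gather*}
In each of them the node $0$ has a unique neighbour $j$, and
$a_{0j}=a_{j0}=-1$.
\end{itemize}

\subsection{Gradings and monomial orders}
Let $\calA=\bbC[x_i^{\pm1},\,i\in I]$ and $y_i=\prod_jx_j^{a_{ji}}$. A
\emph{grading} is a homomorphism from the group of Laurent monomials to
$(\bbR,+)$. One example is the exponent $\deg_{x_i}$ of $x_i$. Another is the
\emph{level}, defined by $\lev(x_j)=a_jd_j>0$. By (K1),
\[
\lev(y_i)=\sum_ja_jd_ja_{ji}=d_i\sum_ja_{ij}a_j=0.
\]
A \emph{monomial order} is a total order $\prec$ on the Laurent monomials
which is compatible with multiplication. Any finite list of gradings gives
one: compare monomials by these gradings in turn, and break the remaining ties
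lexicographically. In any monomial order, the leading term of a product is the
product of the leading terms.

\section{Shiftability conditions}\label{Sec:Shift}

\subsection{The system of equations}
Let $\zeta_i$ be the algebra automorphism of $\calA$ with
$\zeta_i(x_j)=q_i^{-\delta_{ij}}x_j$. Following \cite{Liu}, the matrix $A$
satisfies the \emph{$q$-shiftability condition} if there are
$\phi_i\in\calA$, $i\in I$, such that
\begin{equation}\label{system}
\zeta_i(\phi_i)-\phi_i=\frac{y_i-y_i\inv}{q_i-q_i\inv},\qquad
\phi_i\phi_j=\zeta_j\inv(\phi_i)\,\zeta_i\inv(\phi_j)\quad(i\ne j).
\end{equation}

Put $\sigma_i=\zeta_i\inv$ and $F_i=-(q_i-q_i\inv)^2\phi_i$. Since
\[
\zeta_i\br{q_iy_i}-\br{q_iy_i}=-(q_i-q_i\inv)(y_i-y_i\inv),
\]
the first equation says that $\zeta_i$ fixes $F_i-\br{q_iy_i}$. Hence
\eqref{system} is equivalent to
\begin{align}
F_i&=\br{q_iy_i}+c_i,\quad\text{where $c_i\in\calA$ does not involve $x_i$},
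\label{E1}\\
F_iF_j&=\sigma_j(F_i)\,\sigma_i(F_j)\quad(i\neq j).\label{E2}
\end{align}
From now on, a \emph{solution} is a tuple $(F_i)_{i\in I}$ satisfying
\eqref{E1} and \eqref{E2}.

\begin{example}\label{Ex}
In type $A_1^{(1)}$ we have $y_1=y_0\inv$. If $c_0$ and $c_1$ are constants,
the two sides of \eqref{E2} differ by
$(c_1-c_0)(\br{qy_0}-\br{q\inv y_0})$. So constants give a solution exactly
when $c_0=c_1$.
\end{example}

\begin{theorem}[Liu]\label{mainthm}
An affine Cartan matrix satisfies the $q$-shiftability condition if and only
if its type is $A_n^{(1)}$ $(n\ge1)$, $C_n^{(1)}$ $(n\ge2)$, $A_{2n}^{(2)}$
$(n\ge1)$ or $D_{n+1}^{(2)}$ $(n\ge2)$.
\end{theorem}

\subsection{The solutions}\label{Subsec:four}
We describe the four families together. In type $A_n^{(1)}$, indices are read
modulo $n+1$ and all nodes are called \emph{inner}. In the other three types
the diagram is a chain with \emph{ends} $0,n$ and \emph{inner} nodes
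$1,\dots,n-1$. With $\nu$ as in the table below, $q_i$ equals $\nu$ at an
inner node, $\nu^2$ at a \emph{long} end, and $\nu^{1/2}$ at a \emph{short}
end.
\[
\begin{array}{c|cccc}
 &A_n^{(1)}&C_n^{(1)}&A_{2n}^{(2)}&D_{n+1}^{(2)}\\[2pt]\hline
\nu&q&q^{1/2}&q&q^2\\
\text{ends }0,\,n&\text{none}&\text{long, long}&\text{long, short}
&\text{short, short}
\end{array}
\]
Let $t_i=x_i^2$ at a short end and $t_i=x_i$ elsewhere. Let $r_i=2$ at a long
end and $r_i=1$ elsewhere. Put $z_i=t_it_{i-1}\inv$ for $1\le i\le n$, and
also for $i=0$ in type $A_n^{(1)}$. Then
\begin{equation}\label{shift}
\sigma_i(z_i)=\nu^{r_i}z_i,\qquad\sigma_{i-1}(z_i)=\nu^{-r_{i-1}}z_i,
\end{equation}
and the columns of $A$ give
\begin{equation}\label{yz}
y_i=z_iz_{i+1}\inv\ \text{ at inner nodes},\qquad
y_0=z_1^{-r_0},\quad y_n=z_n^{r_n}\ \text{ at the ends}.
\end{equation}
In this notation, the list which follows \cite[Theorem 4.2]{Liu} takes the
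form below.

\begin{proposition}\label{list}
In the four types of Theorem~\ref{mainthm}, the solutions are exactly the
tuples \eqref{E1} with
\[
c_i=\begin{cases}
\br{\beta z_iz_{i+1}}&\text{if $i$ is inner},\\
\beta\br{\nu}&\text{if $i$ is a long end},\\
0&\text{if $i$ is a short end}.
\end{cases}
\]
Here $\beta\in\bbC^\times$ for $A_n^{(1)}$, $\beta=\pm1$ for $C_n^{(1)}$, and
$\beta=1$ for $A_{2n}^{(2)}$ and $D_{n+1}^{(2)}$.
\end{proposition}

\section{Proof of Theorem \ref{mainthm}}\label{Sec:Proof}

\subsection{Necessity}
Let $A$ be affine and let $(F_i)$ be a solution. Whenever a monomial order has
been chosen, we denote the leading monomial of $F_i$ by
\[
u_i=\prod_{j\in I}x_j^{m_{ji}}.
\]

\begin{lemma}\label{skew}
For every monomial order and $\varepsilon=\pm1$, the following hold.
\begin{itemize}
\item[(i)] We have $u_i\succeq y_i^{\varepsilon}$. If
$u_i\ne y_i^{\varepsilon}$, then $\varepsilon m_{ii}\le0$.
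\item[(ii)] For $i\ne j$ we have $d_im_{ij}+d_jm_{ji}=0$. In particular,
$u_i=y_i^{\varepsilon}$ implies $m_{ij}=-\varepsilon a_{ij}$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{E1}, the monomials of $F_i$ which involve $x_i$ are exactly $y_i$
and $y_i\inv$, with exponents $2$ and $-2$. This gives (i). The automorphisms
$\sigma_i$ only rescale monomials, so the leading coefficients in \eqref{E2}
give $q_j^{m_{ji}}q_i^{m_{ij}}=1$. This is the first claim of (ii). If
$u_i=y_i^\varepsilon$, then
$d_im_{ij}=-\varepsilon d_ja_{ji}=-\varepsilon d_ia_{ij}$.
\end{proof}

\begin{lemma}\label{level}
{\rm(i)} For $i\ne j$, the highest and lowest exponents of $x_i$ in $F_j$ are
$-a_{ij}$ and $a_{ij}$. In particular, $F_j$ does not involve $x_i$ if
$a_{ij}=0$.

{\rm(ii)} Every monomial of every $F_k$ has level zero.

{\rm(iii)} If the node $k$ has only one neighbour, then $c_k$ is a constant.
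\end{lemma}

\begin{proof}
(i) Order the monomials by $\varepsilon\deg_{x_i}$. Then
$u_i=y_i^\varepsilon$, and Lemma~\ref{skew}(ii) applies.

(ii) Suppose that $F_k$ has a monomial of nonzero level, and let
$\varepsilon$ be the sign of that level. By (K1) there is a grading $\deg$
with $\deg y_i=-\varepsilon$ for all $i\ne k$. Order the monomials first by
$\varepsilon\lev$ and then by $\deg$. As $u_i\succeq y_i$, we have
$\varepsilon\lev(u_i)\ge0$ for all $i$, and the inequality is strict for
$i=k$.

No $u_i$ equals $y_i^\varepsilon$: for $i=k$ their levels differ, and for
$i\ne k$ we have $y_i^\varepsilon\prec y_i^{-\varepsilon}\preceq u_i$. Hence
$\varepsilon m_{ii}\le0$ for all $i$. By Lemma~\ref{skew}(ii), the terms with
$i\ne j$ cancel in the double sum below, and we reach the contradiction
\begin{equation}\label{key}
0<\varepsilon\sum_ia_i\lev(u_i)
=\varepsilon\sum_{i,j}a_ia_j\,d_jm_{ji}
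=\varepsilon\sum_ia_i^2d_im_{ii}\le0.
\end{equation}

(iii) By (i), $c_k$ involves at most one variable. That variable has positive
level, so $c_k$ is constant by (ii).
\end{proof}

Now suppose that $A$ is not of one of the four types, and let $j$ be as in
(K2). Order the monomials by the grading
\[
\deg x_0=2,\qquad\deg x_j=3,\qquad\deg x_l=0\quad(l\ne0,j),
\]
for which $\deg y_0=1$ and $\deg y_j=4$. Since $c_0$ is a constant, we have
$u_0=y_0$. By Lemma~\ref{skew}(ii), the exponent of $x_0$ in $u_j$ is
$m_{0j}=1$. Its exponent in $y_j$ is $-1$, so $u_j\neq y_j$ and
$m_{jj}\le0$. Thus
\[
\deg u_j=2+3m_{jj}<4=\deg y_j,
\]
which contradicts $u_j\succeq y_j$. This proves necessity.

\subsection{Sufficiency}\label{Subsec:suff}
Let $A$ be of one of the four types. Whenever $z_i$ is defined, put
\[
g_{i,k}=\br{\nu^{k+1/2}z_i},\qquad
L_i=\prod_{-r_{i-1}\le k<0}g_{i,k},\qquad
R_i=\prod_{0\le k<r_i}g_{i,k}.
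\]
If the diagram has ends, put also $R_0=L_{n+1}=1$. We claim that
$F_i=R_iL_{i+1}$ is a solution.

Write $w=z_1\inv$ at the end $0$ and $w=z_n$ at the end $n$. Then \eqref{E1}
holds because, by \eqref{yz},
\[
F_i=\begin{cases}
\br{\nu^{1/2}z_i}\br{\nu^{-1/2}z_{i+1}}=\br{q_iy_i}+\br{t_{i+1}t_{i-1}\inv}
&\text{at an inner node},\\
\br{\nu^{1/2}w}\br{\nu^{3/2}w}=\br{q_iy_i}+\br{\nu}&\text{at a long end},\\
\br{\nu^{1/2}w}=\br{q_iy_i}&\text{at a short end}.
\end{cases}
\]
Next, for all $i\neq j$ we have
\begin{equation}\label{tele}
\sigma_j(R_i)\,\sigma_i(L_{j+1})=R_iL_{j+1}.
\end{equation}
Indeed, if $i\ne j+1$, then $R_i$ does not involve $x_j$ and $L_{j+1}$ does
not involve $x_i$. If $i=j+1$, then by \eqref{shift} the two factors on the
left are the products of the $g_{i,k}$ over $-r_j\le k<r_i-r_j$ and over
$r_i-r_j\le k<r_i$. So both sides equal the product over $-r_j\le k<r_i$.
Multiplying \eqref{tele} by the same identity with $i$ and $j$ interchanged
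gives \eqref{E2}. This completes the proof of Theorem~\ref{mainthm}. \qed

\begin{remark}
The system and Lemma~\ref{skew} make sense for any symmetrizable generalized
Cartan matrix, with positive rational $d_i$. If $A$ is indecomposable of
indefinite type, there is no solution. Indeed, by \cite[Theorem 4.3]{Kac}
there are $v_j>0$ with $\sum_ja_{ij}v_j<0$ for all $i$. Order the monomials by
$\deg x_j=v_jd_j$. Then $\deg y_i<0$, so $\deg u_i>0$ and $m_{ii}\le0$. As in
\eqref{key}, we get $0<\sum_iv_i\deg u_i=\sum_iv_i^2d_im_{ii}\le0$.
\end{remark}

\appendix
\section{Proof of Proposition \ref{list}}\label{App}

The solution of Subsection~\ref{Subsec:suff} is the one with $\beta=1$. If we
use $g_{i,k}=\br{b\nu^{k+1/2}z_i}$ instead, with $b\in\bbC^\times$, then
\eqref{E2} still holds, and $c_i=\br{b^2z_iz_{i+1}}$ at inner nodes. This
gives every $\beta$ in type $A_n^{(1)}$. In type $C_n^{(1)}$, taking $b^2=-1$
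and changing the signs of $F_0$ and $F_n$ gives $\beta=-1$.

Conversely, let $(F_i)$ be any solution in one of the four types.

\begin{lemma}\label{shape}
If $i$ is a short end, then $c_i=0$. If $n\ge2$ and $i$ is inner, then
$c_i=\beta_iz_iz_{i+1}+\gamma_i(z_iz_{i+1})\inv$ with
$\beta_i,\gamma_i\in\bbC$.
\end{lemma}

\begin{proof}
Let $j\neq i$. Put $p=4$ if $c_j=0$, and $p=2$ otherwise, so that all
exponents of $x_j$ in $F_j$ are congruent modulo $p$. Split $F_i$ into parts
according to the exponent of $x_j$ modulo $p$. Each nonzero part $G$ satisfies
$GF_j=\sigma_j(G)\sigma_i(F_j)$. Comparing leading coefficients in the order
by $\deg_{x_j}$ shows that the highest exponent of $x_j$ in $G$ is $-a_{ji}$.
So there is only one nonzero part. Together with Lemma~\ref{level}(i), this
gives:
\begin{itemize}
\item[$(*)$] if $a_{ji}=-1$, or if $a_{ji}=-2$ and $c_j=0$, then $x_j$ has
exponent $\pm a_{ji}$ in every monomial of $F_i$.
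\end{itemize}
A short end $i$ has a single neighbour $j$, and $a_{ji}=-1$. So the constant
$c_i$ vanishes by $(*)$. Now let $i$ be inner and $n\ge2$. Each neighbour $j$
either has $a_{ji}=-1$, or is a short end and has $a_{ji}=-2$. By $(*)$ and
Lemma~\ref{level}(i), the monomials of $c_i$ are among the four products
$t_{i-1}^{\pm1}t_{i+1}^{\pm1}$. They have level zero, so the two signs are
opposite.
\end{proof}

If $n=1$, then $c_0$ and $c_1$ are constants, and Example~\ref{Ex} settles
$A_1^{(1)}$. For $A_2^{(2)}$ we have $c_1=0$, and \eqref{E2} is a linear
equation for $c_0$ with coefficient $F_1-\sigma_0(F_1)\ne0$. So the solution
is unique.

Let $n\ge2$, let $i$ be inner, and put $z=z_{i+1}$. By Lemma~\ref{shape},
\[
F_i=\nu\inv Pz+Qz\inv,\qquad P=\nu\beta_iz_i+z_i\inv,\quad
Q=\nu z_i+\gamma_iz_i\inv,
\]
and $\sigma_{i+1}$ fixes $P$ and $Q$. We examine \eqref{E2} for the pair
$(i,i+1)$.

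(1) \emph{The node $i+1$ is inner.} Then $F_{i+1}=P'z+\nu\inv Q'z\inv$, where
\[
P'=\beta_{i+1}z_{i+2}+\nu z_{i+2}\inv,\qquad
Q'=z_{i+2}+\nu\gamma_{i+1}z_{i+2}\inv
\]
are fixed by $\sigma_i$. The two sides of \eqref{E2} differ by
$(1-\nu^{-2})(QP'-PQ')$. The coefficients of the four distinct monomials
$z_i^{\pm1}z_{i+2}^{\pm1}$ give
\[
\beta_i=\beta_{i+1},\qquad\gamma_i=\gamma_{i+1},\qquad\beta_i\gamma_i=1.
\]

(2) \emph{The node $i+1=n$ is a short end.} The same computation applies with
$P'=Q'=\nu^{1/2}$. It gives $P=Q$, that is, $\beta_i=\gamma_i=1$.

(3) \emph{The node $i+1=n$ is a long end.} Then $c_n\in\bbC$, and \eqref{E2}
reads
\[
(\nu\inv Pz+Qz\inv)(\br{\nu^2z^2}+c_n)
=(\nu Pz+\nu^{-2}Qz\inv)(\br{z^2}+c_n).
\]
The coefficients of $z$ and $z\inv$ give $c_nP=\br{\nu}Q$ and
$c_nQ=\br{\nu}P$. As $P$ and $\br{\nu}$ are nonzero, we get
$c_n=\varepsilon\br{\nu}$ and $Q=\varepsilon P$ with $\varepsilon=\pm1$. Hence
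$\beta_i=\gamma_i=\varepsilon$.

Reversing the numbering of a chain preserves the form of \eqref{shift} and
\eqref{yz}, and interchanges $\beta_i$ with $\gamma_i$. So the conclusions of
(2) and (3) also hold at the end $0$. By (1), $\beta=\beta_i$ does not depend
on the inner node $i$. In every type $\gamma_i=\beta\inv$, and the ends impose
the stated conditions. Proposition~\ref{list} follows. \qed

\end{document}
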